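\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{cite}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\title{\textbf{Hop rates of H on Pt(111) in a crowded adlayer:\\ the tunnelling jump rule and the interaction factor in closed form}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A dephasing rate measured by helium scattering gives the hop rate of one adsorbate after division by an interaction factor. For H on Pt(111) at $80$~K and $0.4$~ML this factor has been placed only between $1.2$ and $4.7$, because the effect of occupied neighbours on a tunnelling jump was unknown. The jump rule is derived here for an Ohmic bath and for neighbours that make a well shallower without changing its shape. An exact scaling law turns an unbiased jump in the layer into the jump of an isolated, lighter adsorbate at a higher temperature. The measured Arrhenius slope and isotope effect then fix the rule, up to a small factor of second order in the bias. The two rules used so far are its activated and zero-temperature limits, and neither applies at $80$~K. The collective friction is also derived, exactly to second order in the lateral coupling, at every coverage and momentum transfer. It leads to a closed form of the interaction factor with no fitted parameter, which reproduces fifteen of sixteen published simulated values within $5$\%. A variational inequality adds bounds that hold at any coupling. At $80$~K the interaction factor is $2.4\pm0.4$ at $0.4$~ML. At $0.1$~ML it is $1.06\pm0.03$, against the earlier range of $0.97$ to $1.17$.
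\end{abstract}

\section{Introduction}

The diffusion of H and D on Pt(111) has been followed by quasielastic helium atom scattering (QHAS)~\cite{Graham} and, down to $80$~K, by helium spin-echo (HSE)~\cite{Jardine}. Both record the relaxation of a density wave of the adlayer. Miret-Art\'es has shown how its dephasing rate is converted into the hop rate $\Gamma_0$ of an isolated adsorbate~\cite{MA}. The conversion rests on the memory equation of a lattice gas~\cite{PaperI,PaperII} and amounts to a division by an interaction factor $g$.

Two problems were left open in Ref.~\cite{MA}. The first is the jump rule, the dependence of a jump rate on the occupied neighbours. Detailed balance does not fix it, and two rules were simulated. At $80$~K and $0.4$ monolayer (ML) they give $g=1.18$ and $4.67$. A hop rate extracted there is thus uncertain by a factor of four, and Ref.~\cite{MA} closes by asking for a theory of tunnelling among occupied neighbours. The second problem is the memory function, or collective friction. Its contribution to $g$ was taken from kinetic Monte Carlo (KMC) simulations, or from an interpolation fitted to them for one rule and one momentum transfer.

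Earlier theories of tunnelling at finite coverage do not supply the rule. The band model of Whaley, Nitzan and Gerber treats coherent motion~\cite{Whaley}. The two-bath model represents the other adsorbates by an added friction, which does not depend on the local configuration~\cite{Sanz}. The golden-rule theory of a double well gives the dependence of the rate on the bias, but takes the tunnelling element as an input~\cite{GW,FD}. It therefore does not say how much is gained when the neighbours lower the barrier.

This work addresses both problems. The gain from a lower barrier is obtained from a scaling law and expressed through measured properties of the single adsorbate. The collective friction is obtained from an expansion about the ideal layer, valid for all the rules at once. Several ideas are borrowed. The scaling law is a dynamical and dissipative analogue of de Boer's law of corresponding states~\cite{deBoer}. The separation of a rate into a symmetric part and half the energy difference is usual in activated diffusion~\cite{VanderVen}. The expansion uses the self-duality of the exclusion process~\cite{Spitzer} and has counterparts for Brownian fluids~\cite{Mazenko}. The bounds use the variational principle of reversible lattice gases~\cite{Spohn}. No new simulation or measurement is reported. Every simulated value quoted below is taken from Ref.~\cite{MA}.

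Section~2 recalls the memory equation and writes the general jump rule. Section~3 gives the static part of the interaction factor. Section~4 derives the jump rule, the collective friction and the bounds. Section~5 tests the closed form and applies it to H on Pt(111), and Sec.~6 concludes. The Appendix contains the lattice sums and states the scope of each result.

\section{The framework}

The model is that of Ref.~\cite{MA}. The sites $x$ of a periodic triangular lattice have occupations $n_x=0,1$, with mean $\theta$. Each nearest-neighbour (NN) pair of adparticles has the free energy $-\varepsilon$. With $\beta=1/k_BT$, the abbreviations
\begin{equation}
u=-\beta\varepsilon ,\qquad \chi=\theta(1-\theta) ,\qquad p=1-2\theta
\end{equation}
are used throughout. A repulsion has $u>0$. An adparticle jumps to an empty site by one of six vectors $\pm\Lv_j$, and $f_\K=\frac13\sum_{j=1}^3\cos(\K\cdot\Lv_j)$. The momentum transfer $\K$ is not a reciprocal-lattice vector.

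Let $\psi_x=n_x-\theta$ and $e_x=e^{i\K\cdot x}$. The density wave is $\delta n_\K=\sum_xe_x\psi_x$. Its autocorrelation per adparticle is the intermediate scattering function $I(\K,t)$, and $F(\K)=I(\K,0)$ is the static structure factor. The memory equation and the sum rule are~\cite{PaperI}
\begin{equation}
\frac{\partial I}{\partial t}=-\Omega I+\int_0^td\tau\,M(\K,\tau)\,I(\K,t-\tau) ,
\qquad
\Omega F=\Gamma_{\rm eff}\,[1-f_\K] ,
\label{eq:eom}
\end{equation}
with $\Gamma_{\rm eff}$ the mean hop rate in the layer. In terms of the generator $\Lg$ of the jumps, the memory function is
\begin{equation}
M(\K,\tau)=\frac{\avg{\phi^*e^{\Lg_\perp\tau}\phi}}{\avg{|\delta n_\K|^2}} ,
\qquad
\phi=(\Lg+\Omega)\,\delta n_\K .
\label{eq:M}
\end{equation}
Here $\phi$ is orthogonal to $\delta n_\K$, and $\Lg_\perp$ is the generator projected on the functions orthogonal to $\delta n_\K$.

Two rates summarize the decay. The dephasing rate $\alpha$ comes from an exponential fitted over a time window. The inverse correlation time $\tau_c^{-1}$ comes from the area $\tau_c$ beneath $I/F$. Each defines an interaction factor, and the initial rate $\Omega$ defines the static factor $\Pi$,
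\begin{equation}
g=\frac{\alpha}{\Gamma_0[1-f_\K]} ,\qquad
g_c=\frac{\tau_c^{-1}}{\Gamma_0[1-f_\K]} ,\qquad
\Pi=\frac{\Omega}{\Gamma_0[1-f_\K]} .
\label{eq:g}
\end{equation}
The HSE Arrhenius plot was measured at the node of $f_\K$ on the $[11\bar2]$ azimuth, where $\K\cdot\Lv_1=\K\cdot\Lv_2=2\pi/3$ and $\K\cdot\Lv_3=0$. The values of $g$ and $\Pi$ there are written $g_0$ and $\Pi_0$.

For a jump from $x$ to $y$, let $\nu_x$ count the occupied neighbours of $x$ other than $y$, and $\nu_y$ those of $y$ other than $x$. Every rate that depends on these two numbers and obeys detailed balance has the form
\begin{equation}
w=\frac{\Gamma_0}{6}\,r(\bar\nu,d)\,e^{ud/2} ,
\qquad
\bar\nu=\frac{\nu_x+\nu_y}{2} ,\qquad d=\nu_x-\nu_y ,
\label{eq:rule}
\end{equation}
with $r$ even in $d$ and $r(0,0)=1$. The two sites share two neighbours and each has three of its own, so that $\bar\nu\le5$ and $|d|\le3$. The function $r$ is the part that detailed balance leaves free. The two rules of Ref.~\cite{MA} belong to the family
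\begin{equation}
r=e^{bu\bar\nu} .
\label{eq:family}
\end{equation}
The symmetric rule has $b=0$. The rule $w=(\Gamma_0/6)e^{u\nu_x}$, called here the departure rule, has $b=1$. The number $b$ is called the rule parameter.

\section{Statics of the lattice gas}

This section gives $\Pi$ exactly to second order in $u$ for the family \eqref{eq:family}. The starting point is the high-temperature expansion of the free energy $\mathcal F$ at prescribed mean occupations $\theta_x$~\cite{GY},
\begin{equation}
\beta\mathcal F=\sum_x\bigl[\theta_x\ln\theta_x+(1-\theta_x)\ln(1-\theta_x)\bigr]
+\sum_{\langle xy\rangle}\Bigl[u\,\theta_x\theta_y-\frac{u^2}{2}\chi_x\chi_y\Bigr]+O(u^3) ,
\end{equation}
with $\chi_x=\theta_x(1-\theta_x)$ and the second sum over NN pairs. Its matrix of second derivatives is the inverse of the covariance of the occupations. At uniform coverage this gives
\begin{equation}
\frac{1-\theta}{F(\K)}=1+6u^2\chi^2+6\chi\Bigl(u-\frac{u^2p^2}{2}\Bigr)f_\K+O(u^3) .
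\label{eq:F}
\end{equation}
The NN correlation $\eta=\avg{\psi_x\psi_y}/\chi$ is the zone average of $f_\K F/(1-\theta)$. The zone averages of $f_\K$, $f_\K^2$ and $f_\K^3$ are $0$, $\frac16$ and $\frac1{18}$. Hence
\begin{equation}
\eta=-u\chi+\tfrac12u^2\chi p^2+2u^2\chi^2+O(u^3) .
\label{eq:eta}
\end{equation}

The mean hop rate is $\Gamma_{\rm eff}=\Gamma_0(1-\theta)(1-\eta)\avg{e^{uW}}_{10}$. Here $W=b\bar\nu+d/2$, and the average is conditioned on $n_x=1$ and $n_y=0$. In $W$ the three own neighbours of $x$ have the coefficient $(b+1)/2$, those of $y$ have $(b-1)/2$, and the two shared ones have $b$. To first order their conditional occupations are $\theta-u\chi(1-\theta)$, $\theta+u\chi\theta$ and $\theta-u\chi p$. At zeroth order they are independent. The first two cumulants of $W$ then give
\begin{equation}
\ln\avg{e^{uW}}_{10}=5b\theta u-\frac{u^2\chi}{2}(3+7bp)+\frac{u^2\chi}{4}(3+7b^2)+O(u^3) .
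\label{eq:W}
\end{equation}
Equations \eqref{eq:F}--\eqref{eq:W} fix $\Pi=\Gamma_{\rm eff}/\Gamma_0F$. With $p^2=1-4\chi$, the result at the node is
\begin{equation}
\ln\Pi_0=u(\chi+5b\theta)+\frac{u^2\chi}{4}\bigl[22\chi-5+7b(b-2p)\bigr]+O(u^3) .
\label{eq:Pi}
\end{equation}
At any other momentum transfer, $\Pi=\Pi_0[1+6\chi(u-u^2p^2/2)f_\K]$ to the same order. If $\ln r$ contains a further term of order $u^2$, its mean in the ideal layer is added to \eqref{eq:Pi}. The term $5b\theta u$ shows why the rule matters. It equals $1.76\,b$ at $0.4$~ML and $80$~K, where $u=0.88$~\cite{MA}.

\section{Dynamics}

\subsection{A single jump}

Let $X$ be the coordinate along the jump and $U(X)$ the corrugation, with $U=0$ at the two sites and $U=V^\ddagger$ at the top of the symmetric barrier between them. The shape of $U$ is otherwise arbitrary. Three assumptions are made. First, the substrate is an Ohmic bath, and the product $m\gamma$ of the mass and the friction is the same for both isotopes and all neighbourhoods. Second, a jump rate is determined by the two wells that the jump connects. Third, each occupied neighbour of a site adds the potential $\rho\,[V^\ddagger-U(X)]$ on that side of the barrier. The well becomes shallower by the fraction $\rho$ and keeps its shape, and the top of the barrier is unchanged. Reference~\cite{MA} uses the same picture, for a cosine corrugation, in its Sec.~6.2 and Appendix~A.7.

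The fraction $\rho$ is not a new parameter. The change of the free energy of the well must equal the bond $-\varepsilon$. To first order in $\rho$, the order at which bonds are additive, this change is the mean of the added potential. Therefore
\begin{equation}
\rho=\frac{-\varepsilon}{V^\ddagger-U_w} ,
\label{eq:rho}
\end{equation}
with $U_w$ the thermal mean of $U$ in an isolated well. For a harmonic well of frequency $\omega_0$ and any Ohmic friction, $U_w$ lies between $k_BT/2$ and $(\hbar\omega_0/4)\coth(\beta\hbar\omega_0/2)$~\cite{Weiss}.

With $\nu_x$ and $\nu_y$ neighbours, the part of the potential that is even about the top of the barrier is
\begin{equation}
\xi\,U(X)+(1-\xi)V^\ddagger ,\qquad \xi=1-\rho\bar\nu .
\end{equation}
The odd part is proportional to $d$. An unbiased jump, with $d=0$, thus takes place in the corrugation $\xi U$, up to a constant.

Its rate can be found without solving the dynamics. The Hamiltonian of the adsorbate and the bath is~\cite{CL,Weiss}
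\begin{equation}
H(m,U;m_k,\omega_k)=\frac{P^2}{2m}+U(X)+\sum_k\Bigl[\frac{P_k^2}{2m_k}+\frac{m_k\omega_k^2}{2}(X_k-X)^2\Bigr] .
\end{equation}
The bath enters the motion of the adsorbate only through its temperature and the spectral density $J(\omega)=\frac\pi2\sum_km_k\omega_k^3\delta(\omega-\omega_k)$. Term by term,
\begin{equation}
\xi\,H(\xi m,U;m_k,\omega_k)=H(m,\xi U;m_k/\xi,\xi\omega_k) .
\label{eq:scaling}
\end{equation}
The bath on the right has the spectral density $\xi J(\omega/\xi)$. For an Ohmic bath $J$ is linear in $\omega$, so that this is $J(\omega)$ again. Multiplying a Hamiltonian by $\xi$ has the same effect as multiplying both the time and $\beta$ by $\xi$. The motion with mass $m$ in $\xi U$, at temperature $T$ and time $t$, is therefore identical to the motion with mass $\xi m$ in $U$, at temperature $T/\xi$ and time $\xi t$. The rates of the two motions differ by the factor $\xi$. The jump rule is then
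\begin{equation}
r(\bar\nu,d)=\xi\,\frac{\Gamma_0(T/\xi,\,\xi m)}{\Gamma_0(T,m)}\;\Phi(\bar\nu,d) ,
\qquad \Phi(\bar\nu,0)=1 ,
\label{eq:law}
\end{equation}
where the mass is varied at fixed $m\gamma$. This is a law of corresponding states. It uses no semiclassical or weak-friction approximation, and it holds on both sides of the crossover temperature.

Equation \eqref{eq:law} defines the bias factor $\Phi$. It is even in $d$, so that it departs from one only at second order in the coupling. In the activated limit it is one, apart from changes of the prefactor. For incoherent tunnelling with a given tunnelling element and the dimensionless friction $\zeta$, the golden-rule rate is proportional to $T^{2\zeta-1}e^{ud/2}|\Gamma_{\rm E}(\zeta+iud/2\pi)|^2$, with $\Gamma_{\rm E}$ Euler's gamma function~\cite{GW,FD}. The product formula of this function gives, for $\zeta>\frac12$,
\begin{equation}
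1\;\ge\;\Phi=\prod_{l=0}^\infty\Bigl[1+\frac{(ud/2\pi)^2}{(\zeta+l)^2}\Bigr]^{-1}
\;\ge\;\exp\Bigl[-\frac{u^2d^2}{4\pi^2(\zeta-\frac12)}\Bigr] .
\label{eq:Phi}
\end{equation}
The last step uses $\ln(1+s)\le s$ and $\sum_l(\zeta+l)^{-2}\le1/(\zeta-\frac12)$.

The rule parameter is the slope of $\ln r$ against $u\bar\nu$. Let
\begin{equation}
\sigma_T=\frac{\partial\ln\Gamma_0}{\partial\ln T}=\frac{E_a}{k_BT} ,\qquad
\sigma_m=-\frac{\partial\ln\Gamma_0}{\partial\ln m} ,\qquad
\sigma=\sigma_T+\sigma_m-1 ,
\end{equation}
with $E_a$ the local slope of the Arrhenius plot. By \eqref{eq:law}, $\partial\ln r/\partial\ln\xi=-\sigma$ at $d=0$. With \eqref{eq:rho},
\begin{equation}
b=\frac{E_a+(\sigma_m-1)\,k_BT}{V^\ddagger-U_w} .
\label{eq:b}
\end{equation}
The response of a jump to its neighbours is thus fixed by the activation energy and the isotope effect of the isolated adsorbate. The barrier enters only through its height above $U_w$.

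Both rules of Ref.~\cite{MA} are limits of \eqref{eq:b}. In classical transition-state theory $E_a=V^\ddagger$, $\sigma_m=\frac12$ and $U_w=k_BT/2$, so that $b=1$. Quantizing the well does not change this. The rate is then proportional to $T\sinh(s)\,e^{-\beta V^\ddagger}$, with $s=\beta\hbar\omega_0/2$, and $\sigma=\beta V^\ddagger-\frac12s\coth s=\beta(V^\ddagger-U_w)$. For tunnelling from the ground state, $\sigma$ stays finite as $T\to0$, and $b\to0$.

\subsection{The adlayer}

The collective friction is now derived to second order in $u$. Rates are in units of $\Gamma_0$, and the averages are grand canonical at the coverage $\theta$. In the ideal layer $\delta n_\K$ is an eigenfunction of $\Lg$, so that $\phi$ is of order $u$. By \eqref{eq:M}, the term of order $u^2$ in $M$ needs $\phi$ to first order, with the average and the propagator of the ideal layer. It depends on the rule only through $b$.

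The generator gives $\Lg\,\delta n_\K=-\sum_{\langle xy\rangle}(e_x-e_y)j_{xy}$, with $j_{xy}$ the mean current from $x$ to $y$. By \eqref{eq:rule},
\begin{equation}
j_{xy}=\frac{n_x-n_y}{6}+\frac{u}{12}\Bigl[(n_x-n_y)^2(\nu_x-\nu_y)+b\,(n_x-n_y)(\nu_x+\nu_y)\Bigr]+O(u^2) .
\end{equation}
Let $\delta\nu_x=\nu_x-5\theta$, and note that $(n_x-n_y)^2=2\chi+p(\psi_x+\psi_y)-2\psi_x\psi_y$. By translational invariance, the terms linear in $\psi$ add up to a multiple of $\delta n_\K$. They shift $\Omega$ and drop out of $\phi$. The remaining part of the current is
\begin{equation}
\frac u6\Bigl[A(\psi_x\delta\nu_x-\psi_y\delta\nu_y)+B(\psi_x\delta\nu_y-\psi_y\delta\nu_x)-\psi_x\psi_y(\delta\nu_x-\delta\nu_y)\Bigr] ,
\label{eq:j}
\end{equation}
with
\begin{equation}
A=\frac{b+p}{2} ,\qquad B=\frac{b-p}{2} .
\end{equation}
No site is repeated in these products. With $\psi_S=\prod_{x\in S}\psi_x$, the result has the form $\phi=-u\sum_Sv(S)\psi_S+O(u^2)$, where $S$ runs over pairs and triples of sites.

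The amplitudes are read from \eqref{eq:j}. In the term with $A$, a site $x$ and its neighbour $z$ receive $\frac A6\sum_{y\ne z}(e_x-e_y)=A[1-f_\K]e_x-\frac A6(e_x-e_z)$, with $y$ running over the other neighbours of $x$. The last piece cancels when $x$ and $z$ are exchanged. The term with $B$ joins two sites through a common neighbour $y$. Hence
\begin{equation}
v_2(\{x,z\})=A\,[1-f_\K]\,(e_x+e_z)\,\mathbf 1_{x\sim z}+\frac B6\sum_{y\sim x,\;y\sim z}(e_x+e_z-2e_y) ,
\label{eq:v2}
\end{equation}
where $x\sim z$ denotes NN sites. The cubic term gives
\begin{equation}
v_3(\{y,x,z\})=\tfrac16\,(e_y+e_z-2e_x)
\label{eq:v3}
\end{equation}
for a straight or bent chain $y\sim x\sim z$, and zero for any other triple. For a triangle the three choices of the centre cancel.

In the ideal layer the products are orthogonal, $\avg{\psi_S\psi_{S'}}=\chi^{|S|}\delta_{SS'}$. The generator exchanges the two sites of each NN pair at the rate $\frac16$, and so preserves the number of sites in $S$~\cite{Spitzer}. On amplitudes of $n$ sites it acts as $-\Lambda_n$, with
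\begin{equation}
(\Lambda_nv)(S)=\frac16\sum_{S'}\bigl[v(S)-v(S')\bigr] .
\label{eq:Lambda}
\end{equation}
The sum runs over the sets obtained by moving one point of $S$ to a free NN site. Let $(v,v')=\sum_Sv(S)^*v'(S)$, with one set $S$ taken from each class of translates. Then
\begin{equation}
M(\K,\tau)=u^2\Bigl[\chi\,(v_2,e^{-\Lambda_2\tau}v_2)+\chi^2\,(v_3,e^{-\Lambda_3\tau}v_3)\Bigr]+O(u^3) .
\label{eq:M2}
\end{equation}
This holds at every coverage and momentum transfer and for every $b$. The many-particle problem is reduced to the motion of two and three particles, which contains neither $\theta$ nor $b$.

Equation \eqref{eq:M2} explains why the symmetric rule has so little memory~\cite{MA}. For $b=0$ the pair amplitude is proportional to $1-2\theta$ and vanishes at half coverage. It also shows that the coverage dependence is not the simple factor $\theta(1-\theta)$ assumed in the interpolation of Ref.~\cite{MA}.

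The dephasing rate follows from \eqref{eq:eom}. Since $M$ is already of second order, $I(\K,t-\tau)/I(\K,t)$ may be replaced there by its ideal value. At the node this value is $e^\tau$, and
\begin{equation}
-\frac1\Omega\frac{\partial\ln I}{\partial t}=1-k\,u^2+O(u^3) ,\qquad
k=\sum_{n=2}^3\chi^{n-1}\bigl(v_n,Q(\Lambda_n)v_n\bigr) ,\qquad
Q(\lambda)=\int_0^td\tau\,e^{(1-\lambda)\tau} .
\label{eq:slope}
\end{equation}
The same expression with $Q(\lambda)=1/\lambda$ gives $\tau_c^{-1}/\Omega$. The time in \eqref{eq:slope} must be kept finite. Two waves of wavevector $\K/2$ decay together at the rate $\frac23$, more slowly than the wave itself, so that the slope need not settle at a constant close to $\Omega$. This is the first step of the known diffusion cascade~\cite{Delacretaz,Raj}. The window of Ref.~\cite{MA} runs from $I/F=0.3$ to $0.05$, that is, from $t=1.2$ to $3.0$. The rate $\alpha$ is represented here by the slope at its centre, $t=2.1$. The Appendix then gives
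\begin{equation}
k=\chi\,\bigl(10.7A^2+4.2AB+3.2B^2\bigr)+1.5\chi^2 ,
\label{eq:k}
\end{equation}
with an error below $0.07$ for $0\le b\le1$.

For use at finite coupling, \eqref{eq:Pi} and \eqref{eq:slope} are combined as
\begin{equation}
\ln g_0=u(\chi+5b\theta)+\frac{u^2\chi}{4}\bigl[22\chi-5+7b(b-2p)\bigr]-k\,(1-e^{-u})^2 .
\label{eq:closed}
\end{equation}
The terms through $u^2$ are derived. Writing the last term with the Mayer function $1-e^{-u}$ in place of $u$ changes only higher orders. This resummation is not derived. It was chosen with the simulated values in view, but it introduces no parameter.

\subsection{Bounds at any coupling}

The factor $g_c$ can be bounded without an expansion. All the rules \eqref{eq:rule} have the same equilibrium distribution. For a function $G$ of the configuration, detailed balance gives
\begin{equation}
\mathcal E_r(G)=-\avg{G^*\Lg G}=\frac12\sum_x\sum_{y\sim x}\avg{n_x(1-n_y)\,w\,|G^{xy}-G|^2} ,
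\end{equation}
with $G^{xy}$ the value after the jump. This form is linear in $r$, with non-negative coefficients. The density wave is orthogonal to every function of the number of adparticles, so that $(-\Lg)^{-1}\delta n_\K$ exists. The area beneath the decay is $\tau_c=\avg{\delta n_\K^*(-\Lg)^{-1}\delta n_\K}/\avg{|\delta n_\K|^2}$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\tau_c^{-1}=\min_G\frac{\avg{|\delta n_\K|^2}\,\mathcal E_r(G)}{|\avg{G^*\delta n_\K}|^2} ,
\label{eq:var}
\end{equation}
with the minimum at $G=(-\Lg)^{-1}\delta n_\K$. The trial function $G=\delta n_\K$ gives $\Omega$.

Suppose now that a rule lies between two mixtures of the symmetric and departure rules,
\begin{equation}
l_0+l_1e^{u\bar\nu}\;\le\;r(\bar\nu,d)\;\le\;h_0+h_1e^{u\bar\nu} ,
\label{eq:mix}
\end{equation}
for all neighbourhoods, with non-negative coefficients. The minimum of a sum is at least the sum of the minima, and $\Omega$ is linear in $r$. Therefore
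\begin{equation}
l_0\,g_c^{\rm sym}+l_1\,g_c^{\rm dep}\;\le\;g_c\;\le\;\Pi\;\le\;h_0\,\Pi^{\rm sym}+h_1\,\Pi^{\rm dep} .
\label{eq:bounds}
\end{equation}
This holds at any coupling, coverage and momentum transfer. Simulations of two rules thus bound the interaction factor of a third rule that has never been simulated.

\section{Analysis of the published rates}

\subsection{The closed form against the simulations}

\begin{table}[!t]
\centering
\caption{Static factor, dynamical factor and interaction factor at the node. The first value of each entry is calculated from \eqref{eq:Pi}, \eqref{eq:k} and \eqref{eq:closed}, with $\alpha/\Omega=\exp[-k(1-e^{-u})^2]$. The value in parentheses is simulated, from Table~1 of Ref.~\cite{MA}, with a quoted error of about $0.02$ in $g_0$.}
\label{tab:test}
\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{cc ccc ccc}
\hline
 & & \multicolumn{3}{c}{Departure rule, $b=1$} & \multicolumn{3}{c}{Symmetric rule, $b=0$}\\
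$\theta$ & $u$ & $\Pi_0$ & $\alpha/\Omega$ & $g_0$ & $\Pi_0$ & $\alpha/\Omega$ & $g_0$\\
\hline
0.1 & 0.32 & 1.19 (1.19) & 0.94 (0.93) & 1.12 (1.11) & 1.02 (1.02) & 0.99 (1.01) & 1.01 (1.03)\\
0.1 & 0.57 & 1.33 (1.33) & 0.86 (0.86) & 1.14 (1.15) & 1.03 (1.03) & 0.97 (0.97) & 1.00 (1.00)\\
0.1 & 0.88 & 1.48 (1.51) & 0.75 (0.77) & 1.12 (1.17) & 1.03 (1.04) & 0.95 (0.94) & 0.97 (0.97)\\
0.2 & 0.32 & 1.43 (1.43) & 0.91 (0.92) & 1.30 (1.31) & 1.05 (1.04) & 0.99 (1.00) & 1.03 (1.04)\\
0.2 & 0.57 & 1.87 (1.86) & 0.79 (0.76) & 1.47 (1.42) & 1.07 (1.08) & 0.97 (0.97) & 1.04 (1.04)\\
0.2 & 0.88 & 2.54 (2.52) & 0.65 (0.64) & 1.65 (1.62) & 1.10 (1.11) & 0.94 (0.93) & 1.03 (1.02)\\
0.4 & 0.32 & 2.11 (2.10) & 0.90 (0.91) & 1.90 (1.91) & 1.08 (1.08) & 0.99 (0.99) & 1.07 (1.07)\\
0.4 & 0.88 & 8.84 (8.07) & 0.62 (0.58) & 5.52 (4.67) & 1.25 (1.22) & 0.96 (0.96) & 1.21 (1.18)\\
\hline
\end{tabular}
\end{table}

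Table~\ref{tab:test} compares the closed form with the sixteen cases of Table~1 of Ref.~\cite{MA}. The dynamical factor is reproduced within $0.05$ in every case. The interaction factor is reproduced within $5$\% in fifteen. The exception is the departure rule at the highest coverage and coupling, where the closed form is $18$\% too large. The reduced coupling does not exceed $0.35$ in the QHAS range. At $u=0.32$ the calculated and simulated $g_0$ differ by at most $0.02$, the statistical error.

\subsection{The jump rule of H on Pt(111)}

The parameters are those of Ref.~\cite{MA}, $V^\ddagger=72$~meV, $\hbar\omega_0=27.7$~meV and $u=0.88$ at $80$~K. Then $U_w$ lies between $3.4$ and $7.2$~meV. It is taken as $5$~meV, and \eqref{eq:rho} gives $\rho=0.09$. The corresponding temperatures $T/\xi$ run from $80$ to $145$~K. For the typical neighbourhood at $0.4$~ML, $\bar\nu=2$, the value is $98$~K. All of them lie within the range measured by HSE.

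Two published results give $\sigma_T$. The node rates of H are $3.3$ and $29.0$~ns$^{-1}$ at $90$ and $140$~K~\cite{MA}, so that $\sigma_T=4.9$. The power law $T^{2\zeta-1}$ fitted to the whole HSE Arrhenius plot has $\zeta=2.63$~\cite{Sanz}, so that $\sigma_T=4.3$. These data were taken at $0.1$~ML. Dividing out $g_0$ with either earlier rule changes $\sigma_T$ by less than $0.2$. The value $\sigma_T=4.6\pm0.5$ is adopted.

The isotope ratio is $1.8$--$2.0$ below $95$~K~\cite{MA,Jardine}, which gives $\sigma_m\simeq0.9$ between the two masses. Equation \eqref{eq:law} needs the exponent at and below the mass of H. At that mass it is $0.84$ times the mean value if $\ln\Gamma_0$ is linear in $m^{1/2}$, as in deep tunnelling. It is $1.39$ times the mean value if $\ln\Gamma_0$ is linear in $1/m$, as for a weak quantum correction. The value $\sigma_m=0.9\pm0.5$ covers both. Treating the exponents as constant over the range of $\xi$,
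\begin{equation}
r=(1-0.09\,\bar\nu)^{-\sigma}\,\Phi ,\qquad \sigma=4.5\pm0.7 ,\qquad e^{-0.01d^2}\le\Phi\le1 .
\label{eq:rHPt}
\end{equation}
The range of $\Phi$ is that of \eqref{eq:Phi} for $\zeta=2.63$. It also covers the stronger friction of Ref.~\cite{MA}, $\zeta\approx27$.

The rule parameter at $80$~K is then $b=0.46$. The symmetric rule would need $\sigma=0$, a rate almost independent of temperature. The departure rule would need $\sigma=9.7$. Under the assumptions of Sec.~4.1 the data exclude both.

The QHAS range provides a check. The activation energies found there are $52$~meV from the node rates and $85$~meV from the coverage series~\cite{MA}. At $170$~K, with $\sigma_m=0.5$ and $U_w=8$~meV, \eqref{eq:b} gives $b=0.7$ and $1.2$. The fit of the coverage dependence in Ref.~\cite{MA} accepts $b=1$ and rejects $b=0$. The same preference is obtained here from the temperature dependence.

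\subsection{The interaction factor at 80~K}

\begin{table}[!t]
\centering
\caption{The rule \eqref{eq:rHPt} for $\sigma=4.5$ and two mixtures of the earlier rules, with $u=0.88$. The smallest $r$ uses the largest $|d|$ allowed at each $\bar\nu$. All values are calculated.}
\label{tab:mix}
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l ccccccccccc}
\hline
$\bar\nu$ & 0 & 0.5 & 1 & 1.5 & 2 & 2.5 & 3 & 3.5 & 4 & 4.5 & 5\\
largest $|d|$ & 0 & 1 & 2 & 3 & 2 & 3 & 2 & 3 & 2 & 1 & 0\\
\hline
$0.83+0.17e^{u\bar\nu}$ & 1.00 & 1.09 & 1.24 & 1.47 & 1.82 & 2.36 & 3.21 & 4.53 & 6.57 & 9.75 & 14.68\\
smallest $r$ & 1.00 & 1.22 & 1.47 & 1.76 & 2.35 & 2.88 & 3.96 & 5.02 & 7.16 & 10.24 & 14.74\\
largest $r$ & 1.00 & 1.23 & 1.53 & 1.92 & 2.44 & 3.15 & 4.12 & 5.49 & 7.45 & 10.34 & 14.74\\
$1.17+0.22e^{u\bar\nu}$ & 1.39 & 1.51 & 1.70 & 1.99 & 2.45 & 3.16 & 4.25 & 5.96 & 8.60 & 12.71 & 19.09\\
\hline
\end{tabular}
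\end{table}

The bounds are applied first. Table~\ref{tab:mix} verifies \eqref{eq:mix} for every neighbourhood, at the central value of $\sigma$. At $0.4$~ML the simulations give $g_c^{\rm dep}=5.98$, $\Pi^{\rm dep}=8.15$ and $\Pi^{\rm sym}=1.22$ (Tables~4 and~1 of Ref.~\cite{MA}). The area is not reported for the symmetric rule, and its window value $1.18$ is used as a lower estimate of $g_c^{\rm sym}$. The ordering $\alpha\le\tau_c^{-1}$ holds at second order, since $Q(\lambda)\ge1/\lambda$ for $\lambda\ge\frac13$, which covers the spectra (Appendix~\ref{app:spec}). Equation \eqref{eq:bounds} gives
\begin{equation}
2.0\;\le\;g_c\;\le\;3.2 .
\label{eq:gc}
\end{equation}
The two earlier rules span $1.2$ to $6.0$ for the same quantity. Equation \eqref{eq:gc} does not use the resummation in \eqref{eq:closed}.

\begin{table}[!t]
\centering
\caption{Interaction factor $g_0$ of H on Pt(111) at $80$~K. The effective rule parameter is the secant slope of \eqref{eq:rHPt}. The corrected value includes the interpolated ratio of simulated to calculated values from Table~\ref{tab:test}.}
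\label{tab:result}
\small
\begin{tabular}{c c c c c}
\hline
$\theta$ & effective $b$ & Eq.~\eqref{eq:closed} & corrected & range of Ref.~\cite{MA}\\
\hline
0.1 & 0.47 & 1.04 & $1.06\pm0.03$ & 0.97--1.17\\
0.2 & 0.48 & 1.30 & $1.28\pm0.07$ & 1.02--1.62\\
0.4 & 0.51 & 2.65 & $2.4\pm0.4$ & 1.18--4.67\\
\hline
\end{tabular}
\end{table}

The factor $g_0$ of the window fits is estimated with the closed form. The rule \eqref{eq:rHPt} is represented by the secant slope of $\ln r$ against $u\bar\nu$, up to the mean neighbourhood $\bar\nu=5\theta$. The remaining curvature and the bias factor each change $\Pi_0$ by about $2$\% or less, in opposite directions. The closed form is then corrected by the ratio of the simulated to the calculated $g_0$, interpolated geometrically between $b=0$ and $b=1$. Table~\ref{tab:result} gives the results. The errors combine the error of $\sigma$, an assigned error of $10$~meV in $V^\ddagger$ and the statistical error of the simulations. The first two give an error of about $0.1$ in $b$. The coupling is held fixed, as it is in the earlier ranges.

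At $0.4$~ML the ratio between the ends of the range falls from $4.0$ to $1.4$. The departure rule would underestimate the hop rate by a factor of two, and the symmetric rule would overestimate it by the same factor. At $0.1$~ML and $80$~K the hop rate is $10$\% higher than the one extracted with the departure rule.

\section{Conclusions}

The rule for a tunnelling jump among occupied neighbours has been obtained from the rates of the isolated adsorbate. With an Ohmic bath, a uniformly shallower corrugation is equivalent to a higher temperature and a smaller mass. The rule parameter is therefore fixed by the Arrhenius slope, the isotope effect and the height of the barrier. It is one in transition-state theory and tends to zero at zero temperature. For H on Pt(111) at $80$~K it is close to one half.

The collective friction has been obtained exactly to second order in the coupling, as the sum of a pair term and a triple term. Together with the static factor it gives the interaction factor at the node in closed form, for any rule parameter. For the couplings of the QHAS range the closed form agrees with the published simulations within their errors. At stronger coupling the variational bounds carry simulated results from two rules over to any other.

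At $80$~K the interaction factor is $1.06\pm0.03$, $1.28\pm0.07$ and $2.4\pm0.4$ at $0.1$, $0.2$ and $0.4$~ML. These values can be tested without knowing the hop rate. The node rate at $0.4$~ML should be about $2.3$ times that at $0.1$~ML. The departure rule predicts $4.0$ for this ratio, and the symmetric rule $1.2$.

\appendix
\section{Lattice sums and scope}

This appendix evaluates $k$ at the node, for $t=2.1$, and states the status of the results.

\subsection{Range of the relaxation rates}\label{app:spec}

On amplitudes with $v(S+\Lv)=e^{i\K\cdot\Lv}v(S)$, the operators \eqref{eq:Lambda} obey
\begin{equation}
\Lambda_n\;\ge\;\frac{1-f_\K}{n} .
\label{eq:gap}
\end{equation}
To see this, order the sites lexicographically, with the component along $\Lv_j$ first. Translate $S$ by $\Lv_j$ one point at a time, starting from the last point in this order. Each of the $n$ moves leads to a free site. The Cauchy--Schwarz inequality bounds $|e^{i\K\cdot\Lv_j}-1|^2|v(S)|^2$ by $n$ times the sum of the squared changes of $v$ in these moves. A given move determines $S$, because the points already moved are those that follow the moving point. Each move thus occurs at most once in the sum over $S$. The form $(v,\Lambda_nv)$ is one sixth of the sum of the squared changes over all moves along $\Lv_1$, $\Lv_2$ and $\Lv_3$. Summing over $j$ gives \eqref{eq:gap}. At the node, $\Lambda_2\ge\frac12$ and $\Lambda_3\ge\frac13$.

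\subsection{The pair term}

Let the separation of a pair be $(c_1,c_2)$, with the NN vectors $(\pm2,0)$ orthogonal to $\K$ and the others $(\pm1,\pm1)$. The phase of the midpoint is factored out of the amplitude. The operator $h=6\Lambda_2$ then has the diagonal element $10$ at NN separations and $12$ elsewhere. Its off-diagonal elements are $-2$ for the steps $(\pm2,0)$ and $-1$ for the steps $(\pm1,\pm1)$. The separation $(0,0)$ is excluded. The operator is bounded above by its translation-invariant version, with the symbol $12-4\cos2k_1-4\cos k_1\cos k_2\le\frac{33}{2}$. The spectrum of $\Lambda_2$ therefore lies in $[\frac12,\frac{11}4]$.

Equation \eqref{eq:v2} reads $v_2=Av_A+Bv_B$. Both vectors are even in $c_1$ and $c_2$. Their components and those of their images are listed below, with the weight of each separation in the scalar product. The other components of $h^2v$ are not needed.
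\begin{center}
\small
\begin{tabular}{l ccccccccc}
\hline
 & $(2,0)$ & $(1,1)$ & $(0,2)$ & $(2,2)$ & $(3,1)$ & $(4,0)$ & $(1,3)$ & $(3,3)$ & $(4,2)$\\
weight & 1 & 2 & 1 & 2 & 2 & 1 & 2 & 2 & 2\\
\hline
$v_A$ & 2 & 1 & 0 & 0 & 0 & 0 & 0 & 0 & 0\\
$hv_A$ & 18 & 6 & $-2$ & $-1$ & $-4$ & $-4$ & 0 & 0 & 0\\
$h^2v_A$ & 184 & 41 & $-32$ & $-10$ & $-73$ & $-76$ & 3 & 1 & 6\\
$v_B$ & 1 & 0 & $-1$ & $-1/2$ & 0 & 0 & 0 & 0 & 0\\
$hv_B$ & 10 & $1/2$ & $-10$ & $-4$ & $-1/2$ & $-2$ & $3/2$ & $1/2$ & 1\\
$h^2v_B$ & 104 & 9 & $-108$ & $-32$ & $-12$ & $-43$ & 28 & 6 & 20\\
\hline
\end{tabular}
\end{center}
The moments for $l=0,1,2,3$ are
\begin{equation}
\begin{aligned}
(v_A,h^lv_A)&=6,\;48,\;450,\;4776 ,\\
(v_A,h^lv_B)&=2,\;21,\;226,\;2528 ,\\
(v_B,h^lv_B)&=\tfrac52,\;24,\;244,\;2613 .
\end{aligned}
\end{equation}
On $[\frac12,\frac{11}4]$ the function $Q(\lambda)=[1-e^{-2.1(\lambda-1)}]/(\lambda-1)$ differs by less than $0.05$ from the cubic
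\begin{equation}
1.11-0.89s+0.71s^2-0.35s^3 ,\qquad s=\lambda-\tfrac53 .
\end{equation}
The largest difference, $0.045$, is at the lower end. Inserting the moments gives
\begin{equation}
\bigl(v_2,Q(\Lambda_2)v_2\bigr)=10.74A^2+4.22AB+3.21B^2 ,
\end{equation}
with an error of at most $0.05\,(6A^2+4AB+\frac52B^2)$.

\subsection{The triple term}

Let $q=e^{2\pi i/3}$, $h=6\Lambda_3$ and $v=6v_3$, with the phase of the centre of a chain set to one. There are nine chains up to translation. On the straight chain along $\Lv_3$, $v=0$. On the other two straight chains and on two bent ones, $v=-3$. On the remaining four, $v$ equals $q-1$ or its conjugate.

A chain has $14$ allowed moves, and \eqref{eq:Lambda} gives $hv=6$, $-33$ and $15q-12$ (or its conjugate) on these three groups. Their squared moduli add up to $6588$. On the two NN triangles and the two equilateral triangles of second neighbours, $|hv|^2=36$. The other non-zero values lie on sets with exactly one NN pair. If the pair is along $\Lv_3$, $|hv|^2$ takes the values $3$, $3$ and $21$, each four times. Otherwise it takes the values $3$, $9$, $9$, $21$, $36$ and $57$, each four times. Hence
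\begin{equation}
(v,v)=48 ,\qquad (v,hv)=558 ,\qquad (v,h^2v)=7380 .
\end{equation}
The spectral distribution of $\Lambda_3$ in $v_3$ thus has the weight $\frac43$, the mean $\frac{31}{16}$ and the variance $0.517$.

The function $Q$ is convex, and Jensen's inequality gives a lower bound. Its third derivative is negative. For $\lambda\ge\frac13$ it therefore lies below the parabola that meets it at $\frac13$ and touches it at $2.26$. The mean of this parabola is fixed by the moments and equals $0.167\,Q(\frac13)+0.833\,Q(2.26)$. The result is
\begin{equation}
1.22\;\le\;\bigl(v_3,Q(\Lambda_3)v_3\bigr)\;\le\;1.85 .
\end{equation}
The value $1.5$ is used in \eqref{eq:k}. Since $\chi^2\le\frac1{16}$, this contributes at most $0.022$ to the error of $k$.

\subsection{Scope of the analysis}

The scaling law \eqref{eq:law} is exact under the three assumptions of Sec.~4.1. Some assumption on the potential of a neighbour cannot be avoided, since data on an isolated adsorbate do not contain that potential. A different profile would change $b$, and so would a strongly non-Ohmic bath. The range of the bias factor is taken from the golden-rule theory.

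Equations \eqref{eq:Pi}, \eqref{eq:M2} and \eqref{eq:slope} give exact expansion coefficients. No bound on their remainders is derived. The inequality \eqref{eq:bounds} is exact, but its numerical form \eqref{eq:gc} refers to the central value of $\sigma$ and inherits the errors of the published simulations. It bounds $g_c$, and not the factor of a window fit.

The values of Table~\ref{tab:result} are estimates. They use the resummation, an interpolation in $b$ and an extrapolation in the mass, and their errors are assigned ones. The coupling is that of Ref.~\cite{MA}, which was fitted with $b=1$ above $130$~K and extrapolated to $80$~K. Its uncertainty is included neither here nor in the earlier ranges. The excess tilt reported there at low coverage is not addressed.

\begin{thebibliography}{99}
\bibitem{Graham} A.~P. Graham, A. Menzel and J.~P. Toennies, J. Chem. Phys. \textbf{111}, 1676 (1999).
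\bibitem{Jardine} A.~P. Jardine, E.~Y.~M. Lee, D.~J. Ward, G. Alexandrowicz, H. Hedgeland, W. Allison, J. Ellis and E. Pollak, Phys. Rev. Lett. \textbf{105}, 136101 (2010).
\bibitem{MA} S. Miret-Art\'es, Hop rates of H and D on Pt(111) at finite coverage: the memory equation and the collective friction, arXiv:2610.39436 (2026).
\bibitem{PaperI} S. Miret-Art\'es, The memory equation of a characteristic function in surface diffusion, arXiv:2609.31344 (2026).
\bibitem{PaperII} S. Miret-Art\'es, The Ising lattice gas and the surface diffusion of CO on Cu(001) at finite coverage, arXiv:2610.33147 (2026).
\bibitem{Whaley} K.~B. Whaley, A. Nitzan and R.~B. Gerber, J. Chem. Phys. \textbf{84}, 5181 (1986).
\bibitem{Sanz} A.~S. Sanz, R. Mart\'inez-Casado and S. Miret-Art\'es, Surf. Sci. \textbf{617}, 229 (2013); arXiv:1207.3199.
\bibitem{GW} H. Grabert and U. Weiss, Phys. Rev. Lett. \textbf{54}, 1605 (1985).
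\bibitem{FD} M.~P.~A. Fisher and A.~T. Dorsey, Phys. Rev. Lett. \textbf{54}, 1609 (1985).
\bibitem{deBoer} J. de Boer, Physica \textbf{14}, 139 (1948).
\bibitem{VanderVen} A. Van der Ven, G. Ceder, M. Asta and P.~D. Tepesch, Phys. Rev. B \textbf{64}, 184307 (2001).
\bibitem{Spitzer} F. Spitzer, Adv. Math. \textbf{5}, 246 (1970).
\bibitem{Mazenko} G.~F. Mazenko, D.~D. McCowan and P. Spyridis, Kinetic equations governing Smoluchowski dynamics in equilibrium, arXiv:1112.4095.
\bibitem{Spohn} H. Spohn, \emph{Large Scale Dynamics of Interacting Particles} (Springer, Berlin, 1991).
\bibitem{GY} A. Georges and J.~S. Yedidia, J. Phys. A \textbf{24}, 2173 (1991).
\bibitem{Weiss} U. Weiss, \emph{Quantum Dissipative Systems}, 2nd ed. (World Scientific, Singapore, 1999).
\bibitem{CL} A.~O. Caldeira and A.~J. Leggett, Ann. Phys. (N.Y.) \textbf{149}, 374 (1983).
\bibitem{Delacretaz} L.~V. Delacr\'etaz, SciPost Phys. \textbf{9}, 034 (2020).
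\bibitem{Raj} A. Raj, P. Glorioso, S. Gopalakrishnan and V. Oganesyan, Diffusion cascade in a model of interacting random walkers, arXiv:2412.05222.
\end{thebibliography}

\end{document}
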